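# A short Fourier proof of the escape theorem for Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badea, Devinck and Grivaux proved that Jamison sequences are exactly the sequences along which, in every Lie group, the powers of each nontrivial element leave a fixed neighborhood of the identity. We prove this using the pigeonhole principle and the orthogonality of the functions $z^n$ on the circle. The proof needs no spectral theory and no structure theory of Lie groups. We also give short proofs of the two theorems on which the original argument rests. Finally, we show that the theorem fails for Banach–Lie groups and for groups with a minimal metric, answering two questions of the same authors.

## 1. Introduction

Throughout, $1=n_0<n_1<\cdots$ are integers and $\mathbb T$ is the unit circle.

The sequence $(n_k)$ is *NSS for a topological group* $G$ if the identity $e$ has a neighborhood $U$ such that $g^{n_k}\in U$ for all $k$ implies $g=e$. It is a *Jamison sequence* if every bounded operator $T$ on a separable complex Banach space with $\sup_k\|T^{n_k}\|<\infty$ has at most countably many eigenvalues in $\mathbb T$.

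The main theorem of Badea, Devinck and Grivaux is the following.

**Theorem A** ([BDG, Theorem 2.2]). *The following are equivalent:*

1. *$(n_k)$ is NSS for every finite-dimensional real or complex Lie group;*
2. *$(n_k)$ is NSS for $\mathbb T$;*
3. *$(n_k)$ is a Jamison sequence.*

Clearly (1) implies (2). Condition (2) says exactly that, for some $\varepsilon>0$,

$$
\sup_k|\lambda^{n_k}-1|\ge\varepsilon\qquad\text{for every }\lambda\in\mathbb T\setminus\{1\}. \tag{$J_\varepsilon$}
$$

Their second main result concerns normed algebras.

**Theorem B** ([BDG, Theorem 2.4]). *For $\varepsilon>0$, the following are equivalent:*

1. *in every complex normed algebra with unit $e$, the inequality $\sup_k\|a^{n_k}-e\|<\varepsilon$ implies $a=e$;*
2. *this implication holds in $\mathbb C$;*
3. *$(J_\varepsilon)$ holds and $\varepsilon\le1$.*

### Previous work

For $n_k=2^k$, the escape property is due to Gotô and Yamabe [GY] for groups and to Chernoff [C] for algebras. Gorin [G] and Kalton, Montgomery-Smith, Oleszkiewicz and Tomilov [KMOT] treated sequences with bounded quotients in algebras.

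The only proof of Theorem A that I know is the one in [BDG]. It obtains (2)⇒(1) in three stages.

- Theorem B is proved using spectral theory and the holomorphic functional calculus. This settles linear groups.
- The adjoint representation reduces the problem to the center of the identity component. The center is a Lie group by the closed subgroup theorem.
- The classification of connected abelian Lie groups and a computation with a lattice basis settle the center.

The equivalence (2)⇔(3) is quoted there from Badea and Grivaux [BG1]. Its hard direction uses a renorming of a weighted $\ell^2$ space; see the survey [BG2, §2.2]. Eisner and Grivaux [EG] gave another construction, which works on Hilbert space.

### What is new

**The main contribution is Section 2.** It replaces all three stages by one elementary lemma, which does not involve the sequence $(n_k)$: every nontrivial cyclic subgroup of a Lie group has a nontrivial character whose Lipschitz constant is bounded independently of the subgroup. Given an invariant metric, the proof uses only local compactness and the absence of small subgroups. The device of extracting a large Fourier coefficient from a convolution goes back to Bogolyubov [Bo].

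Section 3 proves (2)⇔(3), replacing the renorming by a multiplication operator on Lipschitz functions. Sections 2 and 3 together prove Theorem A in full, without quoting any result on Jamison sequences.

The last two sections are not needed for Theorem A. Section 4 shortens the proof of Theorem B. Section 5 answers Problems 2.6 and 2.8 of [BDG] in the negative.

## 2. From the circle to every Lie group

Let $G$ be a Lie group. Recall why $G$ has no small subgroups. Take a ball $\Omega$ about $0$ in the Lie algebra such that $\exp$ is injective on $2\Omega$. Every nonzero $X\in\Omega$ has an integer multiple in $2\Omega\setminus\Omega$. Hence some power of $\exp X$ leaves the neighborhood $\exp\Omega$.

Let $d$ be a left-invariant metric defining the topology of $G$. For example, take a left-invariant Riemannian distance truncated at $1$, with distinct components at distance $1$. Put $\ell(g)=d(g,e)$, so that

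$$
\ell(g^{-1})=\ell(g),\qquad \ell(gg')\le\ell(g)+\ell(g'),\qquad d(g^a,g^b)=\ell(g^{a-b}).
$$

After multiplying $d$ by a large constant, we may assume that the ball $\{\ell\le3\}$ is compact and contains no nontrivial subgroup. Cover this ball by finitely many sets of diameter at most $1$, and let $C$ be their number.

**Lemma 1.** *For every $g\ne e$ in $G$ there is $\lambda\in\mathbb T\setminus\{1\}$ such that*

$$
|\lambda^m-1|\le16C\,\ell(g^m)\qquad\text{for all }m\in\mathbb Z.
$$

*Proof.* Fix an integer $h$ with $\ell(g^h)>3$. For an integer $N\ge1$, define

$$
\rho(n)=\max\{\ell(g^n),\,|n|/N\},\qquad f(n)=\max\{2-\rho(n),\,0\},\qquad P(z)=\sum_{n\in\mathbb Z}f(n)z^n .
$$

The function $\rho$ is even and subadditive. The support $S=\{n:\rho(n)<2\}$ of $f$ is finite and contains $0$.

The coefficients $f(n-m)-f(n)$ of $(z^m-1)P(z)$ have modulus at most $\rho(m)$, and at most $2|S|$ of them are nonzero. Therefore

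$$
|z^m-1|\,|P(z)|\le2|S|\,\rho(m)\qquad(z\in\mathbb T,\ m\in\mathbb Z). \tag{2.1}
$$

Split $(-2N,2N)$ into four intervals of length $N$. Sort the integers $n\in S$ by the interval containing $n$ and a covering set containing $g^n$. The pigeonhole principle gives $B\subset S$ with $|B|\ge|S|/(4C)$ and $\rho(a-b)\le1$ for all $a,b\in B$.

For such $a,b$ we have $f(a-b)\ge1$. We also have $f(a-b-h)=0$, because $\rho(h)>3$. Put $Q(z)=\sum_{b\in B}z^b$ and integrate with respect to normalized arc length:

$$
\int_{\mathbb T}(1-z^h)P\,|Q|^2=\sum_{a,b\in B}\bigl(f(a-b)-f(a-b-h)\bigr)\ge|B|^2=|B|\int_{\mathbb T}|Q|^2 .
$$

Hence some $z_N\in\mathbb T$ satisfies

$$
|z_N^h-1|\,|P(z_N)|\ge|B|\ge\frac{|S|}{4C}.
$$

The first factor is at most $2$, so $|P(z_N)|\ge|S|/(8C)$. The second factor is at most $2|S|$, so $|z_N^h-1|\ge1/(8C)$. Inserting the lower bound for $|P(z_N)|$ into (2.1) gives

$$
|z_N^m-1|\le16C\max\{\ell(g^m),\,|m|/N\}\qquad(m\in\mathbb Z).
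$$

Let $\lambda$ be the limit of a convergent subsequence of $(z_N)$. It satisfies the required inequality for every $m$, and $\lambda\ne1$ because $|\lambda^h-1|\ge1/(8C)$. ∎

**Proof of (2)⇒(1) in Theorem A.** Assume $(J_\varepsilon)$. By Lemma 1, every $g\ne e$ satisfies

$$
\sup_k\ell(g^{n_k})\ge\frac{\varepsilon}{16C}.
$$

So the neighborhood $U=\{\ell<\varepsilon/(32C)\}$ has the required property. ∎

## 3. The circle and Jamison sequences

As in [RR, BG1], consider the rotation-invariant metric

$$
D(\lambda,\mu)=\sup_k|\lambda^{n_k}-\mu^{n_k}|\ \ge\ |\lambda-\mu|
$$

on $\mathbb T$. Condition $(J_\varepsilon)$ says that distinct points are at $D$-distance at least $\varepsilon$.

**Proof of (2)⇒(3).** This is the standard argument from those papers. Suppose $\|T^{n_k}\|\le M$ for all $k$. Choose a unit eigenvector $x_\lambda$ for each eigenvalue $\lambda\in\mathbb T$. The identity

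$$
(\lambda^n-\mu^n)x_\lambda=(T^n-\mu^n)(x_\lambda-x_\mu)
$$

gives $\|x_\lambda-x_\mu\|\ge\varepsilon/(M+1)$ for $\lambda\ne\mu$. In a separable space, such a family is countable. ∎

**Proof of (3)⇒(2).** Suppose (2) fails. As in [BG1], we first find an uncountable set $K\subset\mathbb T$ that is separable for $D$.

Choose $\lambda_j\ne1$ such that the numbers $\delta_j=D(\lambda_j,1)$ satisfy $\delta_{j+1}\le\delta_j/3$. Let $K$ consist of the convergent products $\lambda_I=\prod_{j\in I}\lambda_j$, for $I\subset\mathbb N$. If $I$ and $I'$ first differ at $j$, the triangle inequality, applied for each exponent $n_k$, gives

$$
|D(\lambda_I,\lambda_{I'})-\delta_j|\le\sum_{i>j}\delta_i\le\delta_j/2 .
$$

Thus the $\lambda_I$ are distinct, and those with $I$ finite are $D$-dense in $K$.

Let $L$ be the algebra of bounded complex Lipschitz functions on $(K,D)$, with the submultiplicative norm $\|f\|=\sup|f|+\operatorname{Lip}(f)$. By the definition of $D$, the function $u(\lambda)=\lambda$ satisfies $\|u^{n_k}\|\le2$ for all $k$.

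Let $T:L^*\to L^*$ be the adjoint of multiplication by $u$, and let $x_\lambda\in L^*\setminus\{0\}$ be evaluation at $\lambda\in K$. Then

$$
\|T^{n_k}\|\le2,\qquad Tx_\lambda=\lambda x_\lambda,\qquad\|x_\lambda-x_\mu\|\le D(\lambda,\mu).
$$

The closed linear span of the $x_\lambda$ is therefore $T$-invariant and separable. The restriction of $T$ to it has every point of $K$ as an eigenvalue, so $(n_k)$ is not a Jamison sequence. ∎

This completes the proof of Theorem A. The span of the evaluations is a version of the Arens–Eells space [AE]. Spectra of weighted operators on such spaces are studied in [ACP].

## 4. Normed algebras

We keep the plan of [BDG]: locate the spectrum, then recover $a$ from $a^{n_k}$. The binomial series replaces the functional calculus, and no estimate of inverse powers is needed.

We use two basic facts about a commutative unital complex Banach algebra. Its characters have norm $1$, and an element on which no character vanishes is invertible.

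**Proof of Theorem B.** Clearly (1) implies (2). Testing (2) on $\mathbb T$ and at $0$ gives (3).

Assume (3), and let $\delta=\sup_k\|a^{n_k}-e\|<\varepsilon\le1$. Work in the completion of the commutative algebra generated by $e$ and $a$. Every character $\varphi$ satisfies $|\varphi(a)^{n_k}-1|\le\delta<1$ for all $k$. This forces $|\varphi(a)|=1$, and then $(J_\varepsilon)$ gives $\varphi(a)=1$.

For $n=n_k$, put

$$
b=e+\sum_{j\ge1}\binom{1/n}{j}(a^n-e)^j .
$$

The coefficients have modulus at most $1/n$, so the series converges absolutely. Multiplication of power series gives $b^n=a^n$.

Every character takes the value $1$ at $b$, and hence the value $n$ at $s=\sum_{i=0}^{n-1}a^ib^{n-1-i}$. So $s$ is invertible. Since $(a-b)s=a^n-b^n=0$, we get $a=b$. Therefore

$$
\|a-e\|\le\frac{\delta}{n_k(1-\delta)}\qquad\text{for every }k,
$$

and $a=e$. ∎

## 5. Failure in infinite dimensions

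Finite dimensionality entered Lemma 1 through the covering number $C$. We now show that it cannot be dropped from Theorem A.

Following Rosendal [R], call a compatible left-invariant metric $d$ *minimal* if, for every compatible left-invariant metric $\partial$, we have $d\le c\,\partial$ on some neighborhood of the identity, for some constant $c$. Problems 2.6 and 2.8 of [BDG] ask whether every Jamison sequence is NSS for Banach–Lie groups and for groups with a minimal metric. Their Theorem 2.9 proves both statements for sequences with bounded quotients.

**Theorem C.** *There are a Jamison sequence $(n_k)$ and a connected abelian Banach–Lie group $G$ with a minimal metric such that $(n_k)$ is not NSS for $G$.*

We combine two familiar devices: random sparse sets of integers, and quotients of Banach spaces by discrete subgroups. Banaszczyk [Ba] used the latter to construct exotic groups.

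**Lemma 2.** *For all integers $j,R\ge1$ there is a finite set $F$ of positive integers such that:*

- *(a) if $\lambda\in\mathbb T$ and $|\lambda-1|\ge1/j$, then $|\lambda^n-1|\ge1/2$ for some $n\in F$;*
- *(b) $|\sum_{n\in F}a_nn|\ge R$ for all integers $a_n$ with $0<\sum|a_n|\le j$.*

*Proof.* Let $m=\lceil(\log N)^2\rceil$. Choose $X_1,\dots,X_m$ independently and uniformly from $\{1,\dots,N\}$, and let $F$ be the set of their values. We show that each condition fails with probability tending to $0$ as $N\to\infty$.

For (b), there are at most $(2m+1)^j$ nonzero vectors $a\in\mathbb Z^m$ with $\sum|a_i|\le j$. For each one, condition on all the variables except one with nonzero coefficient. This gives $\Pr(|\sum a_iX_i|<R)\le2R/N$. So (b) fails with probability at most $2R(2m+1)^j/N\to0$.

For (a), let $|\mu-1|\ge1/j$ with $\mu\in\mathbb T$, and let $N\ge16j$. Summing a geometric series gives

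$$
\mathbb E|\mu^{X_i}-1|^2\ge2-4j/N\ge7/4 .
$$

Since $|\mu^{X_i}-1|^2\le4$, it follows that $\Pr(|\mu^{X_i}-1|\ge1)\ge1/4$.

Choose a $1/(2N)$-net of at most $9N$ points in the arc $\{\lambda\in\mathbb T:|\lambda-1|\ge1/j\}$. Outside an event of probability at most $9N(3/4)^m\to0$, every net point $\mu$ has some $n\in F$ with $|\mu^n-1|\ge1$. Then (a) holds, because $|\lambda^n-\mu^n|\le N|\lambda-\mu|$ for $n\in F$. ∎

**Proof of Theorem C.**

*The sequence.* Put $F_0=\{1\}$. For $j\ge1$, let $M_j=\max F_{j-1}$, and take $F_j$ from Lemma 2 with $R=2jM_j$. By (b), every element of $F_j$ exceeds $M_j$.

Let $(n_k)$ enumerate $\bigcup_jF_j$ in increasing order. By (a) it satisfies $(J_{1/2})$, so it is a Jamison sequence.

Put $A_j=\bigcup_{i\ge j}F_i$ for $j\ge1$. For integer coefficients $a_n$,

$$
0<\sum_{n\in A_j}|a_n|\le j\quad\Longrightarrow\quad\Bigl|\sum_{n\in A_j}a_nn\Bigr|\ge jM_j. \tag{5.1}
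$$

Indeed, the last block $F_i$ with a nonzero coefficient contributes at least $2iM_i$ in modulus. The earlier blocks together contribute at most $jM_i$.

*The group.* Let $E$ be the real $\ell^1$ space with unit vectors $w_{j,n}$, indexed by $j\ge1$ and $n\in\{1\}\cup A_j$. Put

$$
u_j=\frac{w_{j,1}}{jM_j},\qquad v_{j,n}=\frac{w_{j,n}}{j}\quad(n\in A_j).
$$

Let $\Gamma$ be the subgroup generated by all the vectors $v_{j,n}-nu_j$. Given a nonzero $\gamma=\sum a_{j,n}(v_{j,n}-nu_j)$ in $\Gamma$, choose $j$ with some $a_{j,n}\ne0$. By (5.1),

$$
\|\gamma\|\ge\frac1j\sum_n|a_{j,n}|+\frac1{jM_j}\Bigl|\sum_na_{j,n}n\Bigr|\ge1 .
$$

So $\Gamma$ is discrete, and $G=E/\Gamma$ is a connected abelian Banach–Lie group. Its quotient metric satisfies $d(x+\Gamma,0)=\|x\|$ whenever $\|x\|\le1/2$.

For $j\ge2$, the element $g_j=u_j+\Gamma$ is nonzero. If $n_k\le M_j$, then $\|n_ku_j\|\le1/j$. Otherwise $n_k\in A_j$ and $n_kg_j=v_{j,n_k}+\Gamma$. Hence

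$$
\sup_kd(n_kg_j,0)\le1/j ,
$$

and $(n_k)$ is not NSS for $G$.

*Minimality of $d$.* Let $\partial$ be a compatible invariant metric. Choose $\eta>0$ such that $\partial(g,0)<\eta$ implies $d(g,0)<1/4$.

Suppose $0<t=d(g,0)<1/4$, and choose an integer $p$ with $1/4\le pt\le1/2$. Since $g$ has a representative of norm $t$, we have $d(pg,0)=pt$. Thus

$$
\eta\le\partial(pg,0)\le p\,\partial(g,0)\le\frac{\partial(g,0)}{2t}.
$$

By invariance, $d\le\partial/(2\eta)$ on the open $d$-ball of radius $1/8$ about $0$. ∎
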